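\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mr}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\AGL}{\mathrm{AGL}(2;\Z)}
\newcommand{\vungoc}{V\~u Ng\d{o}c}

\title{A short route from semi-toric polygons to Karshon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hohloch, Sabatini and Sepe proved that a labeled polygon of a compact
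semi-toric system determines Karshon's graph of the underlying circle action.
This note gives a short proof which requires no analysis of the action near
focus-focus points. The proof also shows that the labels can be dropped: the
graph is obtained from the convex polygon alone, using the integer and
fractional parts of the changes of slope along its boundary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two combinatorial objects of four-dimensional symplectic
geometry. An effective Hamiltonian circle action on a closed symplectic
$4$-manifold, with moment map $J$, defines a \textbf{Hamiltonian $S^1$-space}
$(M,\omega,J)$. Karshon \cite{K} attaches to it a labeled directed graph, which
is a complete invariant. A \textbf{semi-toric system} $(M,\omega,(J,H))$
completes such a space to an integrable system with only elliptic and
focus-focus singularities. \vungoc\ \cite{VN} attaches to it convex polygons,
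which depend on a choice of cuts and are labeled by the focus-focus points.

Answering a question of Pelayo \& \vungoc\ \cite[Remark 6.2]{PV1}, Hohloch \&
Sabatini \& Sepe \cite[Theorem 3.1]{HSS} showed that any one of these labeled
polygons, together with the number of focus-focus points, determines the graph.
Their theorem is proved here in the following slightly stronger form (the rule
is spelled out in Definition \ref{def:graph} and Theorem \ref{thm:main}).

\begin{mr}
Let $P$ be any polygon of a semi-toric system $(M,\omega,(J,H))$. The graph of
$(M,\omega,J)$ is obtained from the subset $P\subset\R^2$ by an explicit rule,
which involves neither the labels, nor the cuts, nor the number of focus-focus
points.
\end{mr}

The proof in \cite[Section 3]{HSS} reaches the edges of the graph through the
isotropy weights at the fixed points. It establishes the uniqueness of the
system preserving circle action in the focus-focus normal form. It then obtains
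the weights of that action, either from Zung \cite{Z} or by comparing the
Duistermaat--Heckman formulas of a model system and of a toric extension. The
remaining weights are found by passing to other polygons, after which the
isotropy spheres are located by examining each type of fiber. Fixed surfaces
have their own argument, based on the Atiyah--Guillemin--Sternberg theorem.
Later accounts recall the resulting algorithm (cf.\ Le Floch \& Palmer
\cite[Section 2.3]{LP2} and Palmer \cite[Section 7.1.1]{P}, who states it for
the unmarked polygon invariant); I know of no other proof.

The argument below replaces these steps by two lemmas. A few lines of linear
algebra show that the circle acts freely at regular points, so that only the
focus-focus points themselves and the boundary of $P$ matter. A single local
formula, valid at every boundary point, then gives the stabilizers, the fixed
surfaces and the changes of slope. The focus-focus points are merely counted.
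The results quoted are those needed to define the graph and the polygon, and
Karshon's classification theorem. All of them are also used in \cite{HSS}, and
no result of \cite{HSS} is assumed.

The ingredients have precedents. The passage from polygon to graph in the toric
case is due to Karshon \cite[Section 2.2]{K}, and the idea of imitating it is
that of \cite{HSS}. The statement of Lemma \ref{lem:free} is known (cf.\
\cite[Section 3.2]{HSS} and \cite{Z}; for stabilizers in more general systems,
cf.\ Hohloch \& Palmer \cite{HP} and Sepe \& Tolman \cite{ST}). Undoing a cut by
a shear goes back to \cite{VN} and is used in \cite{HSS}. Formula
\eqref{eq:bend} expresses the corner conditions of Pelayo \& \vungoc\ \cite{PV2}
and \cite{HSS} in terms of slopes; it is a one-sided version of the jump formula
in \cite[Theorem 5.3]{VN} (cf.\ also Le Floch \& Palmer \cite[Section 3]{LP1}).
What this note contributes is the shorter derivation and the label-free rule.

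\subsection*{Organization of the paper}
Section \ref{sec:background} lists the definitions and quoted results. Section
\ref{sec:main} contains the rule and its proof.

\subsection*{Conventions}
The symplectic manifold $(M,\omega)$ is always closed, connected and of
dimension four, and Hamiltonian vector fields satisfy
$\omega(X^F,\cdot)=-\diff F$. For $k\geq0$ put
$\Z_k=\{t\in S^1\mid kt=0\}$, where $S^1=\R/2\pi\Z$; in particular $\Z_0=S^1$.
The first coordinate of $v\in\R^2$ is written $x(v)$. Polygons have
\emph{corners} and \emph{sides}, while graphs have \emph{vertices} and
\emph{edges}.

\section{Circle actions and semi-toric systems}\label{sec:background}

\subsection{Hamiltonian $S^1$-spaces and their graphs}

Let $J\colon M\to\R$ generate an effective $S^1$-action, and write $M^G$ for the
set of points with stabilizer exactly $G$. The components of $M^{S^1}$ are
points and surfaces. For $k\geq2$, the closure of a component of $M^{\Z_k}$ is a
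sphere, called a \textbf{$\Z_k$-sphere}. On it, $J$ attains its minimum and
maximum at two fixed points, the south and north poles (cf.\ Karshon
\cite[Section 2.1]{K}).

The \textbf{graph} $\Gamma(M,\omega,J)$ has a vertex for each component of
$M^{S^1}$, labeled by the value of $J$. The vertex of a surface $\Sigma$ is
called \emph{fat}, and also records the genus and the normalized area
$\frac1{2\pi}\int_\Sigma\omega$. Each $\Z_k$-sphere contributes an edge labeled
$k$, directed from south pole to north pole.

\begin{theorem}[Karshon \cite{K}, Theorem 4.1]\label{thm:karshon}
Two Hamiltonian $S^1$-spaces have the same graph if and only if they are
isomorphic, that is, related by a symplectomorphism intertwining the moment
maps.
\end{theorem}

\subsection{Semi-toric systems and their polygons}

A \textbf{semi-toric system} is a completely integrable system
$\Phi=(J,H)\colon M\to\R^2$ such that $J$ generates an effective $S^1$-action
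and all singular points are non-degenerate without hyperbolic blocks. Put
$B=\Phi(M)$ and $q(z_1,z_2)=\frac12(|z_1|^2,|z_2|^2)$. The construction of the
polygon rests on two standard facts.

\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
\item\label{S1} The fibers of $\Phi$ are connected. The singular points over the
interior of $B$ are exactly the focus-focus points $p_1,\dots,p_{m_f}$, at which
$\diff\Phi=0$. A fiber over $\partial B$ is an elliptic-elliptic point or an
elliptic-regular circle (cf.\ \vungoc\ \cite[Proposition 2.9 and Theorem
3.4]{VN}).
\item\label{S2} Each $b\in\partial B$ has an open neighborhood $W$ in $B$, with a
diffeomorphism $\psi$ from $W$ onto an open subset of $[0,\infty)^2$ and a
symplectomorphism
$(z_1,z_2)\colon\Phi^{-1}(W)\to q^{-1}(\psi(W))\subset\C^2$, such that
$\psi\circ\Phi=q(z_1,z_2)$. Here $\psi(b)=(0,0)$ in the elliptic-elliptic case
and $\psi(b)=(1,0)$ in the elliptic-regular case (cf.\ Eliasson \cite{E} and
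Miranda \& Zung \cite{MZ}).
\end{enumerate}
In \ref{S2} the two usual elliptic normal forms are written as one, by putting
$z_1=\sqrt{2(1+a)}\,e^{i\theta}$, where $(a,\theta)$ are the coordinates on the
factor $\mathrm{T}^*S^1$ of the elliptic-regular model.

An \emph{action chart} is a local diffeomorphism $g$ from an open set of regular
values in $B$ to $\R^2$ such that $g\circ\Phi$ generates a free $\T^2$-action.
The restriction of $\psi$ to the interior of $W$ is an example. Two action
charts on a connected set differ by an element of
$\AGL=\mathrm{GL}(2;\Z)\ltimes\R^2$ (cf.\ Duistermaat \cite{Du}).

Write $\Phi(p_i)=(x_i,y_i)$; these values need not be distinct. Signs
$\ep_1,\dots,\ep_{m_f}\in\{\pm1\}$ define the \emph{cuts}
$l_i=\{(x_i,y)\in B\mid \ep_iy\geq\ep_iy_i\}$, one for each focus-focus point.

\begin{definition}[\textbf{Semi-toric polygons}]\label{def:polygon}
A \emph{semi-toric polygon} for this choice of cuts is a convex polygon $P$, with
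sides of rational direction, which is the image of a homeomorphism
$f\colon B\to P$ with the following properties.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} $f(x,y)=(x,f^{(2)}(x,y))$, with $f^{(2)}$ increasing in $y$.
\item\label{P2} On the regular values outside the cuts, $f$ is an action chart.
\item\label{P3} At a regular value $s$ on a cut, the limits of $\diff f$ from the
left and from the right satisfy
\[
\diff f(s^-)=\begin{pmatrix}1&0\\ j(s)&1\end{pmatrix}\diff f(s^+),
\qquad j(s)=\sum_{i\,:\,s\in l_i}\ep_i .
\]
\end{enumerate}
\end{definition}

These are the polygons constructed by \vungoc\ \cite[Theorem 3.8]{VN}, with the
conventions on cuts and orientation of \cite{HSS}. The \emph{labels} of $P$ are
the points $f(\Phi(p_i))$ with their multiplicities.

\section{The main theorem: reading the graph off the polygon}\label{sec:main}

Let $P\subset\R^2$ be a compact convex polygon with sides of rational direction.
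The \emph{denominator} of a side is the absolute value of the first component of
its primitive integral direction vector. It is $0$ for a vertical side, and is
otherwise the denominator of the slope in lowest terms.

The two \emph{ends} of $P$ are the sets on which $x$ is minimal and maximal; each
is a corner or a vertical side. At a point $v\in\partial P$ outside the ends, let
$s_-$ and $s_+$ be the slopes of $\partial P$ to the left and to the right. The
\emph{bend} at $v$ is
\[
\delta(v)=|s_--s_+|,
\]
and $v$ is a \emph{break} if $\delta(v)\notin\Z$. Removing the ends and the breaks
from $\partial P$ leaves finitely many open \emph{arcs}. Along an arc the slope
is constant modulo $\Z$, so each arc has a well-defined denominator.

\begin{definition}[\textbf{The graph $\Gamma(P)$}]\label{def:graph}
\mbox{}

\smallskip
\noindent
\begin{tabular}{@{}l p{92mm}@{}}
\textbf{Vertex set $V$:} & One vertex for each end, fat if the end is a side, and
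one for each break. In addition, $\lfloor\delta(v)\rfloor$ \emph{extra} vertices
for each corner $v$ outside the ends.\\[2pt]
\textbf{Labeling of $V$:} & Each vertex carries the $x$-coordinate of the end or
corner it comes from. A fat vertex has genus $0$, and its area label is the
length of the side.\\[2pt]
\textbf{Edge set $E$:} & One edge for each arc of denominator at least $2$,
directed from the end or break on its left to the one on its right. Extra
vertices meet no edge.\\[2pt]
\textbf{Labeling of $E$:} & Each edge carries the denominator of its arc.
\end{tabular}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(M,\omega,\Phi=(J,H))$ be a semi-toric system, and let $P$ be a semi-toric
polygon for any choice of cuts. Then $\Gamma(M,\omega,J)=\Gamma(P)$. In
particular, $P$ determines $(M,\omega,J)$ up to isomorphism.
\end{theorem}

Fix the system, the cuts and $f\colon B\to P$, and put $\mu=f\circ\Phi$. The first
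component of $\mu$ is $J$, and $f(\partial B)=\partial P$ by invariance of domain.
Let $C\subset\partial P$ be the image under $\mu$ of the set of elliptic-elliptic
points.

By \ref{P1} and convexity, each $f(l_i)$ is a vertical segment which starts in the
interior of $P$ and meets $\partial P$ in one point. That point lies outside the
ends, on the upper boundary if $\ep_i=1$ and on the lower boundary if $\ep_i=-1$.
For $v\in\partial P$, let $n(v)$ be the number of indices $i$ with $v\in f(l_i)$.

\subsection{Regular points: trivial stabilizers}

\begin{lemma}\label{lem:free}
Every regular point of $\Phi$ has trivial stabilizer in $S^1$.
\end{lemma}

\begin{proof}
Let $t\in S^1$ fix a regular point $p$, and let $A$ be its differential at $p$.
Since $t$ preserves $\Phi$, the image of $A-I$ lies in $\ker\diff_p\Phi$. Since
$t$ preserves $X^J$ and $X^H$, whose values at $p$ span $\ker\diff_p\Phi$, the map
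$A-I$ vanishes on this kernel. Hence $(A-I)^2=0$. For an $S^1$-invariant
Riemannian metric $A$ is orthogonal, hence diagonalizable over $\C$, and so $A=I$.
An isometry of a connected manifold is determined by its value and differential
at one point. Thus $t$ acts trivially, and $t=0$ by effectiveness.
\end{proof}

\subsection{The boundary: stabilizers and bends}

For $v\in\partial P$ outside the ends, let $\sigma=1$ or $\sigma=-1$ according as
$v$ is on the upper or the lower boundary, and put
\[
\tau_v(x,y)=\bigl(x,\;y+\sigma\,n(v)\max\{x-x(v),0\}\bigr).
\]
For $v$ on an end, put $\tau_v=\mathrm{id}$. In both cases $\tau_v$ fixes $v$ and
changes slopes by integers, so it preserves denominators.

\begin{lemma}\label{lem:model}
Let $v\in\partial P$, and take the coordinates of \ref{S2} for $b=f^{-1}(v)$. There
are $c\in\R^2$ and a basis $u_1,u_2$ of $\Z^2$ such that, over a neighborhood of
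$v$,
\begin{equation}\label{eq:model}
\tau_v\circ\mu=c+\tfrac12|z_1|^2\,u_1+\tfrac12|z_2|^2\,u_2 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\tau_v\circ f=L\circ\psi$ near $b$ for some $L\in\AGL$.
Let $D$ be an open disc centered at $v$, so small that $D\cap P\subset f(W)$ and
that $D$ meets only those segments $f(l_i)$ which contain $v$. The set
$U=f^{-1}(D\cap\mathring P)$ is connected and consists of regular values.

If $n(v)=0$, then $\tau_v\circ f=f$ and $\psi$ are action charts on $U$, so they
differ by some $L\in\AGL$. If $n(v)>0$, the cuts divide $U$ into two connected
halves. On each of them $\tau_v\circ f$ is an action chart by \ref{P2}, and hence
equals $L_\pm\circ\psi$ with $L_\pm\in\AGL$. Along the dividing segment
$j=\sigma n(v)$, so by \ref{P3} the two one-sided differentials of $\tau_v\circ f$
agree. Its values agree by continuity. Therefore $L_-=L_+$. In both cases the
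identity extends from $U$ to $f^{-1}(D\cap P)$ by continuity.
\end{proof}

\begin{corollary}\label{cor:boundary}
Let $v\in\partial P$.
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item\label{a} If $v\notin C$ lies on a side of denominator $k$, then every point
of $\mu^{-1}(v)$ has stabilizer $\Z_k$.
\item\label{b} If $v$ lies on an end, then $v\in C$ if and only if $v$ is a corner.
\item\label{c} If $v$ lies outside the ends, and $k_\pm$ are the denominators of
the slopes $s_\pm$, then
\begin{equation}\label{eq:bend}
\delta(v)=
\begin{cases}
n(v) & \text{if } v\notin C,\\[2pt]
n(v)+\dfrac{1}{k_-k_+} & \text{if } v\in C.
\end{cases}
\end{equation}
\item\label{d} The preimage under $\mu$ of a vertical side of length $\ell$ is a
sphere of area $2\pi\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $u_i=(a_i,b_i)$. The first component of \eqref{eq:model} is $J$, so the
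circle acts by $t\cdot(z_1,z_2)=(e^{ia_1t}z_1,e^{ia_2t}z_2)$. Moreover, near $v$
the set $\tau_v(P)$ coincides with the convex cone
$K=c+\R_{\geq0}u_1+\R_{\geq0}u_2$.

If $v\in C$, then $v=c$ is the apex of $K$. If $v\notin C$, then $v=c+u_1$, and
$\partial K$ is straight at $v$, with denominator $|a_1|$. In this case the fiber
is $\{|z_1|^2=2,\ z_2=0\}$, whose points have stabilizer $\Z_{|a_1|}$. This proves
\ref{a}, and also \ref{b}, since $\tau_v=\mathrm{id}$ on the ends.

For \ref{c}, convexity of $P$ gives $\delta(v)=\sigma(s_--s_+)$. The slopes of
$\partial K$ at $v$ are $s_-$ and $s_++\sigma n(v)$. As $K$ is convex and lies on
the same side of its boundary as $P$ does, its bend at $v$ is
\[
\sigma\bigl(s_--s_+-\sigma n(v)\bigr)=\delta(v)-n(v).
\]
This bend is $0$ away from the apex. At the apex it is
$|b_1/a_1-b_2/a_2|=1/|a_1a_2|=1/(k_-k_+)$, because $\det(u_1,u_2)=\pm1$.

For \ref{d}, let $\Sigma$ be the preimage and let $h$ be the second component of
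$\mu|_\Sigma$. Near any point of the side, after exchanging the indices if
necessary, $u_1=(0,\pm1)$. Then \eqref{eq:model} gives $\Sigma=\{z_2=0\}$ and
$h=\mathrm{const}\pm\frac12|z_1|^2$. So $\Sigma$ is a closed surface, and $h$ is a
Morse function with exactly two critical points, one over each endpoint. Hence
$\Sigma$ is a sphere. Each regular level of $h$ is one circle
$|z_1|=\mathrm{const}$, and $\omega|_\Sigma=\pm\diff h\wedge\diff\arg z_1$, so the
area is $2\pi\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:free} and \ref{S1}, a point with non-trivial stabilizer is a
focus-focus point or lies over $\partial P$. The focus-focus and elliptic-elliptic
points are fixed, because $\diff J$ vanishes there. The stabilizers of all other
points over $\partial P$ are given by Corollary \ref{cor:boundary}\ref{a}.

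\smallskip
\noindent\emph{The vertex set and its labeling.}
It follows that $M^{S^1}$ consists of the preimages of the vertical sides, the
elliptic-elliptic points and the focus-focus points. By Corollary
\ref{cor:boundary}\ref{b} and \ref{d}, the preimage of each end is a component of
$M^{S^1}$: a point if the end is a corner, and a sphere of normalized area $\ell$
if it is a side of length $\ell$. By \eqref{eq:bend} each break belongs to $C$, so
exactly one fixed point lies over it.

The remaining fixed points are the $p_i$ and the elliptic-elliptic points lying
over neither an end nor a break. Assign $p_i$ to the point where $f(l_i)$ meets
$\partial P$, and assign each remaining elliptic-elliptic point to its image. The
points assigned to $v$ satisfy $J=x(v)$. There are $n(v)+1$ of them if $v\in C$
and $k_-k_+=1$, and $n(v)$ otherwise. By \eqref{eq:bend} this number is always
$\lfloor\delta(v)\rfloor$, so these points correspond to the extra vertices.

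\smallskip
\noindent\emph{The edge set and its labeling.}
Fix $k\geq2$, and let $v$ lie on a side of denominator $k$. If $v$ is on an end,
it is a corner, so $v\in C$. Otherwise $k_-k_+\geq2$, and \eqref{eq:bend} shows
that $v\in C$ exactly when $v$ is a break. By Corollary
\ref{cor:boundary}\ref{a}, therefore,
\[
M^{\Z_k}=\bigsqcup_{\alpha}\mu^{-1}(\alpha),
\]
where $\alpha$ runs over the arcs of denominator $k$, and the endpoints of these
arcs lie in $C$.

Each $\mu^{-1}(\alpha)$ is open in $M^{\Z_k}$. It is connected because
$\mu\colon M\to P$ is a closed surjection with connected fibers. So the
$\Z_k$-spheres are the closures of the sets $\mu^{-1}(\alpha)$. By compactness such
a closure maps onto $\overline\alpha$. Its south and north poles are thus the
points over the left and right endpoints of $\alpha$, as Definition
\ref{def:graph} prescribes.

Hence $\Gamma(M,\omega,J)=\Gamma(P)$, and the last assertion follows from Theorem
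\ref{thm:karshon}.
\end{proof}

\begin{remark}
The proof also recovers the algorithm in the form given in
\cite[Section 3.3]{HSS}. In the language used there, $C$ consists of the Delzant
and hidden Delzant corners, the other corners are fake, and the arcs of
denominator $k\geq2$ are the chains of sides covered by $\Z_k$-spheres. If the
labels and signs are given, then so is $n(v)$, and Corollary \ref{cor:boundary}
tells which corners belong to $C$.
\end{remark}

\begin{example}
The triangle with corners $(0,0)$, $(1,0)$, $(2,1)$ and the triangle with corners
$(0,0)$, $(1,\frac12)$, $(2,0)$ are polygons of a single system on
$\C\mathrm{P}^2$ with $m_f=1$ (cf.\ \cite[Section 3]{HSS}). Each has one corner
outside the ends, of bend $1$, and its upper boundary is one arc of denominator
$2$. Both give three vertices labeled $0$, $1$, $2$, with an edge labeled $2$ from
the first to the last. The first triangle is also the polygon of a toric system,
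for which $m_f=0$. Thus $P$ determines the graph even though it does not
determine $m_f$.
\end{example}

\end{document}
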